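\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ef}{\mathbb F}
\newcommand{\er}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\hN}{\widehat N}
\newcommand{\step}[1]{\medskip\noindent{\tt Step #1:}}

\title[Boundary measures without constants]{On uniqueness and existence of boundary measures for function spaces without constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

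\begin{abstract}
We determine all logical relations between six conditions connected with simpliciality of function spaces without constants, completing a theorem of Kalenda and Spurn\'y. In particular, zero is the only boundary measure annihilating a function space if and only if the space is a functionally simplicial $L^1$-predual. No metrizability is assumed. We also settle whether every functional has a representing measure pseudosupported by the Choquet boundary. For real spaces it does. For complex spaces the statement is equivalent to a measure extension principle and is independent of ZFC. Finally, we answer the related questions on the abstract Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

Choquet theory rests on two theorems. The existence theorem represents each point of a compact convex set by a maximal measure, and such a measure is pseudosupported by the extreme points, i.e., it vanishes on the Baire sets missing them. The uniqueness theorem says that this measure is unique for all points exactly when the set is a simplex. Both extend to real function spaces containing constants, see \cite{alfsen,lmns}. For complex spaces with constants, existence is due to Hustad \cite{hustad} and Hirsberg \cite{hirsberg}, and uniqueness was analyzed by Fuhr and Phelps \cite{FP}.

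If a function space $H$ on a compact space $K$ lacks constants, the evaluation at one point may be a unimodular multiple of the evaluation at another. Boundary representing measures still exist \cite[Theorem 7.3]{FP}. Phelps \cite[Theorem 3.3]{phelps} characterized their uniqueness by the geometry of the dual ball, assuming that no such coincidence occurs. Kalenda and Spurn\'y \cite{KS} studied the general case, and later its vector-valued version \cite{KS2}. The main result of \cite{KS}, Theorem 6.1, compares four conditions on the position of $H$ in $C(K)$ with two isometric conditions on $H$. It derives uniqueness from the isometric conditions when $K$ is metrizable or when there are no coincidences.

Our main result, Theorem~\ref{T:main}, removes these hypotheses. We characterize uniqueness for arbitrary function spaces in terms of one $F_\sigma$-subset of $K$, the overlap set. We deduce that a functionally simplicial $L^1$-predual has no nonzero annihilating boundary measure. This implication is recorded as undecided in \cite[Section 6.4]{KS}. (The statement of \cite[Theorem 6.1]{KS} lists it as false, but no example is given there, and we show that none exists.) It is the only missing relation: all eleven combinations of the six conditions which it leaves possible do occur.

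We next turn to existence. It is asked in \cite[Question 3.13]{KS} whether each functional has a boundary representing measure pseudosupported by the Choquet boundary. That paper gives a complex counterexample under the continuum hypothesis. It leaves open the real case and the need for an extra axiom. Theorem~\ref{T:repr} gives a positive answer for all real, and all self-adjoint complex, spaces. It also shows that the general complex statement holds if and only if the product measure on $\{0,1\}^{\cc}$ can be extended to any countably many sets. Together with a theorem of Carlson \cite{carlson}, this makes the statement independent of ZFC.

Section~\ref{s:prel} fixes the notation and lists the known results we use. The two theorems are proved in Sections~\ref{s:main} and~\ref{s:repr}. Section~\ref{s:dir} answers \cite[Question 7.10]{KS} on the Dirichlet problem, and Section~\ref{s:final} contains some comments and an open question.

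\section{Preliminaries}\label{s:prel}

The scalar field $\ef$ is $\er$ or $\mathbb C$, and $S=\{\alpha\in\ef:\abs\alpha=1\}$. Compact spaces are Hausdorff. Measures on them are Radon unless we say otherwise, and $M_1(K)$ is the set of probabilities on $K$. A measure $\mu$ is \emph{pseudosupported} by a set $A$ if $\abs\mu$ vanishes on all Baire sets (equivalently, all closed $G_\delta$-sets) disjoint from $A$.

A \emph{function space} on a compact space $K$ is a nonzero closed subspace $H\subset C(K,\ef)$ separating points. We write $X$ for the unit ball of $H^*$ with the weak$^*$ topology, $\phi:K\to X$ for the evaluation mapping, and
$$\theta:S\times K\to X,\qquad \theta(\alpha,x)=\alpha\phi(x).$$
The \emph{Choquet boundary} is $\Ch_HK=\phi^{-1}(\ext X)$, and $\ext X=\theta(S\times\Ch_HK)$. A measure $\mu$ on $K$ is \emph{$H$-boundary} if $\phi(\abs\mu)$ is maximal in the Choquet ordering $\prec$ on $X$. For $\varphi\in H^*$, the set $M_\varphi(H)$ consists of the measures of norm $\norm\varphi$ which agree with $\varphi$ on $H$. We put $M_x(H)=M_{\phi(x)}(H)$ and
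$$A_c(H)=\Big\{f\in C(K,\ef): f(x)=\int f\di\mu\text{ for all }x\in K,\ \mu\in M_x(H)\Big\}.$$
The space $H$ is \emph{simplicial} if each $M_x(H)$ contains exactly one $H$-boundary measure. It is \emph{functionally simplicial} if the same is true of each $M_\varphi(H)$. The ball $X$ is a \emph{simplexoid} if its proper faces are simplices.

A set or a function on $X$ is \emph{invariant} if it is unchanged by the rotations $\psi\mapsto\alpha\psi$, $\alpha\in S$. A function $u$ is \emph{homogeneous} if $u(\alpha\psi)=\alpha u(\psi)$ for $\alpha\in S$. We write $r(\nu)$ for the barycenter of $\nu\in M_1(X)$, and $u^*$ for the infimum of the continuous affine majorants of a real function $u$. The next fact combines results of \cite{alfsen,effros,FP,lazar}; see \cite[Section 2]{KS} for this form.

\begin{fact}\label{F:max}
\begin{enumerate}[$(a)$]
\item Each positive measure on $X$ is dominated by a maximal one. Maximal measures are carried by $\theta(S\times K)$, are pseudosupported by $\ext X$, and have no atoms outside $\ext X$. In particular, they vanish on $\{0\}$.
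\item A positive measure $\nu$ is maximal if and only if $u=u^*$ $\nu$-a.e.\ for every convex continuous $u$, and invariant $u$ suffice. Hence maximality passes to sums and to absolutely continuous measures, and it depends only on the values of $\nu$ on invariant Borel sets.
\item $X$ is a simplexoid if and only if each functional of norm one is the barycenter of a unique maximal probability.
\item $H$ is an $L^1$-predual if and only if any two maximal probabilities with the same barycenter agree on all homogeneous continuous functions. In this case $X$ is a simplexoid.
\end{enumerate}
\end{fact}

A \emph{lift} of a positive measure $\nu$ on $X$ is a positive measure $\tau$ on $S\times K$ with $\theta(\tau)=\nu$. For a compact set $F\subset S\times K$, any $\nu$ carried by $\theta(F)$ has a lift carried by $F$, by the Hahn--Banach theorem. Given $\tau\in M_1(S\times K)$, let $\overline\tau$ be its projection to $K$, and define the \emph{Hustad mapping} $T$ by
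$$\int f\di T\tau=\int\alpha f(x)\di\tau(\alpha,x),\qquad f\in C(K,\ef).$$
The following properties come from \cite{hustad,hirsberg,FP}; see \cite[Lemmas 3.6 and 3.8]{KS}.

\begin{fact}\label{F:hustad}
\begin{enumerate}[$(a)$]
\item We have $\abs{T\tau}\le\overline\tau$, and $\int u\circ\phi\di T\tau=\int u\di\theta(\tau)$ for homogeneous continuous $u$. In particular, $T\tau$ agrees with $r(\theta(\tau))$ on $H$. The measure $\overline\tau$ is $H$-boundary if and only if $\theta(\tau)$ is maximal.
\item If $\norm\mu=1$, then $\mu=T\tau$ for exactly one $\tau\in M_1(S\times K)$. It is the image of $\abs\mu$ under $x\mapsto(w(x),x)$, where $\mathrm d\mu=w\di\abs\mu$. In particular, $\overline\tau=\abs\mu$.
\end{enumerate}
Thus, if $\norm\varphi=1$, then $T$ maps the lifts of the maximal probabilities with barycenter $\varphi$ bijectively onto the $H$-boundary measures in $M_\varphi(H)$.
\end{fact}

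Our examples use the porcupine topology, as in \cite{stacey} and \cite[Section 6.2]{KS}. Let $B$ be a compact space, $Q$ a set disjoint from $B$, and $p:Q\to B$ a mapping. Extend $p$ to $K=B\cup Q$ by the identity. Give $K$ the weakest topology in which $p$ is continuous and each point of $Q$ is clopen. Then $K$ is compact, since it is a closed subset of the product of $B$ with the one-point compactification of $Q$. We call it the \emph{porcupine} determined by $p$. If $f\in C(K,\ef)$, then $f-f\circ p$ vanishes on $B$ and belongs to $c_0(Q)$. The restriction of any measure to $Q$ is discrete.

\section{Simpliciality and the overlap set}\label{s:main}

We keep the numbering of the conditions in \cite[Theorem 6.1]{KS}:
\begin{enumerate}[$(I)$]
\item $\theta$ is one-to-one on $S\times\Ch_HK$.
\item $H$ is simplicial.
\item $H$ is functionally simplicial.
\item The only $H$-boundary measure in $H^\perp$ is zero.
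\item $X$ is a simplexoid.
\item $H$ is an $L^1$-predual.
\end{enumerate}

Let $\hN\subset X$ be the set of points having more than one preimage under $\theta$. It is invariant. As $\phi$ is injective, two such preimages differ in the first coordinate. Therefore
\begin{equation}\label{e:N}
\hN=\bigcup_{(J,J')}\theta(J\times K)\cap\theta(J'\times K),
\end{equation}
where $(J,J')$ runs through a countable family of pairs of disjoint closed subsets of $S$. So $\hN$ is $\sigma$-compact. The \emph{overlap set} of $H$ is the $F_\sigma$-set
$$N=\phi^{-1}(\hN)=\{x\in K:\alpha\phi(x)\in\phi(K)\text{ for some }\alpha\in S\setminus\{1\}\}.$$
Condition $(I)$ means that $N\cap\Ch_HK=\emptyset$. We add two measure-theoretic versions of it:
\begin{enumerate}
\item[$(N)$] $\abs\mu(N)=0$ for every $H$-boundary measure $\mu$.
\item[$(N_0)$] $\abs\mu(N)=0$ for every $H$-boundary measure $\mu\in\bigcup_{\varphi\in H^*}M_\varphi(H)$.
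\end{enumerate}
Borrowing a term from \cite{KRS}, we call $X$ \emph{standard} if maximal measures vanish on all compact sets disjoint from $\ext X$. This holds whenever $\Ch_HK$ is Lindel\"of (see the proof of \cite[Observation 3.10]{KS}), in particular for metrizable $K$.

\begin{thm}\label{T:main}
The following hold for real and for complex function spaces on arbitrary compact spaces.
\begin{enumerate}[$(a)$]
\item $(III)\iff(V)\,\&\,(N_0)$.
\item $(IV)\iff(VI)\,\&\,(III)\iff(VI)\,\&\,(N_0)\iff(VI)\,\&\,(N)$.
\item $(N)\implies(N_0)\implies(I)$. Condition $(N)$ holds if $\theta$ is one-to-one, and also if $(I)$ holds and $X$ is standard.
\item $(III)$ does not imply $(N)$, even if $A_c(H)=H$. So $(N_0)$ cannot be replaced by $(N)$ in $(a)$.
\item The relations
\begin{equation}\label{e:all}
\begin{gathered}
(III)\implies(II)\implies(I),\qquad (III)\implies(V),\qquad(VI)\implies(V),\\
(IV)\iff(III)\,\&\,(VI)
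\end{gathered}
\end{equation}
form a complete list. That is, each of the eleven combinations of $(I)$--$(VI)$ and their negations consistent with \eqref{e:all} is realized, over either field, by a space with $A_c(H)=H$.
\end{enumerate}
\end{thm}

In view of $(c)$, assertions $(a)$ and $(b)$ contain both the metrizable case and the case of injective $\theta$ of \cite[Theorem 6.1]{KS}. In \eqref{e:all}, the new implication is $(III)\,\&\,(VI)\implies(IV)$; the others are in \cite{KS}. We prove $(a)$--$(c)$ first and give the examples in two subsections.

\begin{lemma}\label{L:lift}
A probability $\nu$ carried by $\theta(S\times K)$ has a unique lift if and only if $\nu(\hN)=0$.
\end{lemma}

\begin{proof}
Let $\nu(\hN)=0$ and let $\tau$ be a lift. For compact $F\subset S\times K$ we have $F\subset\theta^{-1}(\theta(F))\subset F\cup\theta^{-1}(\hN)$. Hence $\tau(F)=\nu(\theta(F))$, which determines $\tau$.

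If $\nu(\hN)>0$, then one of the sets $C=\theta(J\times K)\cap\theta(J'\times K)$ in \eqref{e:N} has positive measure. Lift $\nu|_C$ once to $J\times K$ and once to $J'\times K$. Adding a fixed lift of $\nu|_{X\setminus C}$ gives two different lifts of $\nu$.
\end{proof}

Combining the lemma with the bijection in Fact~\ref{F:hustad}, we get a criterion for a single functional.

\begin{prop}\label{P:local}
Let $\norm\varphi=1$. Then $M_\varphi(H)$ contains exactly one $H$-boundary measure if and only if $\varphi$ is the barycenter of exactly one maximal probability $\nu$, and $\nu(\hN)=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:main}$(a)$--$(c)$]
For $\tau\in M_1(S\times K)$ we have $\overline\tau(N)=\theta(\tau)(\hN)$. So, by Fact~\ref{F:hustad}, condition $(N)$ says that all maximal probabilities vanish on $\hN$. Condition $(N_0)$ says the same about those whose barycenter has norm one.

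$(a)$: This now follows from Proposition~\ref{P:local} and Fact~\ref{F:max}$(c)$.

$(c)$: If $x\in N\cap\Ch_HK$, then $\ep_x\in M_x(H)$ violates $(N_0)$. If $\theta$ is one-to-one, then $N=\emptyset$. Under $(I)$ the $\sigma$-compact set $\hN$ misses $\ext X$, so it is null for all maximal measures when $X$ is standard.

$(b)$: Fix $e\in\ext X$ and put $\nu_0=\frac12(\ep_e+\ep_{-e})$. This is a maximal probability with barycenter $0$, and it annihilates the homogeneous functions.

$(IV)\implies(VI)\,\&\,(III)$ is known \cite{FP,KS}; we recall the argument. Condition $(III)$ is immediate. If $\tau_1,\tau_2$ lift two maximal probabilities with the same barycenter, then $T\tau_1-T\tau_2$ is an $H$-boundary measure in $H^\perp$, hence zero. Facts~\ref{F:hustad}$(a)$ and~\ref{F:max}$(d)$ give $(VI)$.

$(III)\implies(N_0)$ is contained in $(a)$.

$(VI)\,\&\,(N_0)\implies(N)$: Suppose that some maximal measure charges $\hN$. It vanishes on $\{0\}$. By regularity there are $h\in H$, $\eta>0$ and a compact set $C\subset\hN$ of positive measure such that $\abs{\psi(h)}\ge\eta$ for $\psi\in C$. Restrict the measure to $C$, normalize it, and let $\nu$ be its image under the mapping
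$$\psi\mapsto\frac{\abs{\psi(h)}}{\psi(h)}\,\psi .$$
Taking this image does not change the measures of invariant sets. So $\nu$ is a maximal probability and $\nu(\hN)=1$. Moreover, $\psi(h)\ge\eta$ for $\nu$-almost all $\psi$. The function
$$u(\psi)=\frac{\psi(h)}{\max\{\abs{\psi(h)},\eta\}}$$
is continuous and homogeneous, $\abs u\le1$, and $\int u\di\nu=1$. Put $t=\norm{r(\nu)}\in(0,1]$, and let $\nu_1$ be a maximal probability with barycenter $r(\nu)/t$. Then $t\nu_1+(1-t)\nu_0$ is maximal and has the same barycenter as $\nu$. By $(VI)$,
$$1=\int u\di\nu=t\int u\di\nu_1 .$$
Hence $t=1$, and $\nu$ violates $(N_0)$.

$(VI)\,\&\,(N)\implies(IV)$: Suppose that $\mu\in H^\perp$ is $H$-boundary and $\norm\mu=1$. Write $\mu=T\tau$ as in Fact~\ref{F:hustad}$(b)$. Then $\theta(\tau)$ is maximal with barycenter $0$. Comparing it with $\nu_0$, we get $\int u\circ\phi\di\mu=0$ for every homogeneous continuous $u$.

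Let $f\in C(K,\ef)$ with $\norm f\le1$, and let $\eta>0$. By $(N)$ there is a compact set $C\subset K\setminus N$ with $\abs\mu(K\setminus C)<\eta$. Since $\theta$ is a homeomorphism on $S\times C$, the formula $\alpha\phi(x)\mapsto\alpha f(x)$ defines a continuous homogeneous function on $\theta(S\times C)$. Extend it to $v\in C(X,\ef)$ with $\norm v\le1$. Put $u(\psi)=\int_S\overline\alpha v(\alpha\psi)\di\alpha$, using the Haar probability. Then $u$ is continuous and homogeneous, $\norm u\le1$, and $u\circ\phi=f$ on $C$. So $\abs{\int f\di\mu}\le2\eta$. It follows that $\mu=0$, a contradiction.
\end{proof}

Standardness is the optimal isometric substitute for metrizability in the following sense.

\begin{prop}\label{P:standard}
Let $H$ be an $L^1$-predual satisfying $(I)$. Then $X$ is standard if and only if every function space isometric to $H$ which satisfies $(I)$ also satisfies $(IV)$.
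\end{prop}

\begin{proof}
The `only if' part follows from Theorem~\ref{T:main}$(b),(c)$. Conversely, let a maximal measure charge a compact set $C$ disjoint from $\ext X$. Replacing $C$ by $S\cdot C$, we may assume that it is invariant. View $H$ as a function space on $\phi(K)\cup C$. Its Choquet boundary is $\phi(\Ch_HK)$, so $(I)$ holds. Its overlap set contains $C$, so $(N)$ fails, and hence $(IV)$ fails.
\end{proof}

\subsection{Functional simpliciality with a non-negligible overlap set}

The next example proves Theorem~\ref{T:main}$(d)$. The points indexed by $k$ in the construction serve only to ensure $A_c(H)=H$. They produce a linear relation as a limit of other relations, a device used in \cite[Section 6.1]{KS}.

\begin{example}\label{E:N}
Over either field there is a functionally simplicial space $H=A_c(H)$ whose overlap set carries an $H$-boundary probability.
\end{example}

\begin{proof}
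Let $L=[-\frac1{10},\frac1{10}]$, and let $(t_k)$ be a sequence in $L$ which clusters at every point of $L$. Let $B$ be the topological sum of $L$, a copy $L'=\{t':t\in L\}$, and two points $c,o$. Let $Q$ consist of distinct points $q_t^\pm$ ($t\in L$) and $x_k,y_k,z_k,o_k$ ($k\in\mathbb N$), with
$$p(q_t^\pm)=t,\quad p(x_k)=t_k,\quad p(y_k)=0,\quad p(z_k)=c,\quad p(o_k)=o.$$
Let $K$ be the resulting porcupine. Let $H$ consist of all $f\in C(K,\ef)$ such that
\begin{gather}
f(t)=-f(t')=\tfrac34f(q_t^+)+\tfrac14f(q_t^-)\qquad(t\in L),\label{e:r1}\\
f(o)=0,\qquad 4f(o_k)=f(x_k)-f(y_k)\cos t_k-\tfrac14f(z_k)\sin t_k\qquad(k\in\mathbb N).\label{e:r2}
\end{gather}

\step1 $H$ is a function space and $A_c(H)=H$.

\smallskip
Passing to the limit in \eqref{e:r2} gives $f(t)=a\cos t+b\sin t$ on $L$, where $a=f(0)$ and $b=\frac14f(c)$. Conversely, for any $a,b\in\ef$ there is a unique $e_{a,b}\in H$ with these parameters such that $e_{a,b}=e_{a,b}\circ p$. These functions form a two-dimensional space $E$ separating the points of $B$.

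The space $H$ also contains $\chi_{\{q_t^+\}}-3\chi_{\{q_t^-\}}$, as well as functions supported by $\{x_k,y_k,z_k,o_k\}$ with arbitrary values at $x_k,y_k,z_k$. So $H$ separates points. Moreover, the expression for $f(o_k)$ in \eqref{e:r2} defines a measure in $M_{o_k}(H)$, and $\norm{\phi(o_k)}<1$.

For $t\in L$, the function $e_{\cos t,\sin t}$ equals $\cos(\cdot-t)$ on $L$. It has norm one, and the only points of $B$ where its modulus is one are $t$ and $t'$. So $\norm{\phi(t)}=\norm{\phi(t')}=1$. Thus all the relations \eqref{e:r1} and \eqref{e:r2} come from measures in the sets $M_x(H)$, which gives $A_c(H)=H$. Note also that $t,t',o,o_k\notin\Ch_HK$, so $H$-boundary measures have no atoms at these points.

\step2 The normalized Lebesgue measure $\lambda$ on $L\subset N$ is $H$-boundary.

\smallskip
Let $\pi:X\to B_{E^*}$ be the restriction mapping. The function $e_{\cos t,\sin t}$ exposes $\pi\phi(t)$ in $B_{E^*}$. So $\pi\phi(\lambda)$ is carried by extreme points and is maximal. Let $\nu\succ\phi(\lambda)$ be maximal. Then $\pi(\nu)\succ\pi\phi(\lambda)$, so $\pi(\nu)=\pi\phi(\lambda)$.

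The functionals $\pi\phi(t)$, $t\in L$, are pairwise linearly independent. Hence $\pi(\nu)$ vanishes on each one-dimensional subspace. If $\tau$ is a lift of $\nu$, it follows that $\overline\tau$ has no atoms, so it is carried by $L\cup L'$. Thus $\nu$ and $\phi(\lambda)$ are both carried by the compact set $\theta(S\times L)$, on which $\pi$ is one-to-one. Therefore $\nu=\phi(\lambda)$.

\step3 $H$ is functionally simplicial.

\smallskip
Let $\norm\varphi=1$, and let $\mu_1,\mu_2\in M_\varphi(H)$ be $H$-boundary, with $\mathrm d\mu_j=w_j\di\abs{\mu_j}$. Choose $f_n\in H$ with $\norm{f_n}\le1$ and $\varphi(f_n)\to1$. Then $f_nw_j\to1$ in $L^2(\abs{\mu_j})$. Passing to a subsequence, we may assume that $f_nw_j\to1$ $\abs{\mu_j}$-a.e.\ for $j=1,2$, and that $f_n$ converges on $B$ to some $e=e_{a,b}$. Here $\abs a\le1$ and $\abs b\le\frac14$. Write $f(x)=\lim f_n(x)$ wherever the limit exists.

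Put $Z=\{t\in L:\abs{e(t)}\in\{\frac12,1\}\}$. On $L$ we have $\abs{e-a}<\frac1{10}$. So, if $Z\ne\emptyset$, then $\abs a>\frac25>\abs b$ and $\abs e$ is constant on $Z$. In this case
$$\abs{e(t)}^2=\tfrac12(\abs a^2+\abs b^2)+\tfrac12(\abs a^2-\abs b^2)\cos2t+\operatorname{Re}(a\overline b)\sin2t$$
takes each value at most twice on $L$. Hence $Z$ has at most two points. Since $\abs e=1$ $\abs{\mu_j}$-a.e.\ on $L\cup L'$, and $\mu_j$ has no atoms there, we get $\abs{\mu_j}(L\cup L')=0$.

So $m=\mu_1-\mu_2\in H^\perp$ is a discrete measure on $Q\cup\{c\}$ with no mass at the points $o_k$. At each atom $x$ of $m$ we have $\abs{f(x)}=1$ and $f(x)m(\{x\})\in\er$. Testing $m$ on the finitely supported functions from Step 1 gives
$$m=\gamma\ep_c+\sum_{t\in L}\gamma_t\big(\tfrac34\ep_{q_t^+}+\tfrac14\ep_{q_t^-}\big)$$
for some scalars $\gamma,\gamma_t$. If $\gamma_t\ne0$, then $f(q_t^+)=\pm f(q_t^-)$. By \eqref{e:r1} it follows that $t\in Z$ and $\gamma_te(t)\in\er$. Testing $m$ on $E$ gives
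$$\sum_t\gamma_t\cos t=0,\qquad\sum_t\gamma_t\sin t+4\gamma=0.$$

Suppose that $m\neq0$. These equations force $Z=\{s,t\}$ with $s\ne t$, $\gamma_s/\gamma_t\in\er\setminus\{0\}$ and $\gamma\ne0$. The last condition gives $4\abs b=\abs{e(c)}=1$. The quotient $e(s)/e(t)$ is real and has modulus one. It is not $-1$, because both values are within $\frac1{10}$ of $a$. So $e(s)=e(t)$, i.e., $b=a\tan\frac{s+t}2$. Then $\abs b\le\tan\frac1{10}<\frac14$, a contradiction.
\end{proof}

\subsection{Overview of the possible combinations}

Say that $H$ has \emph{type} $(i,j)$ if it satisfies exactly $i$ of the conditions $(I)$--$(IV)$ and exactly $j$ of $(V)$, $(VI)$. By \eqref{e:all}, the type determines which conditions hold. The possible types are $(4,2)$, $(3,1)$ and the nine pairs with $i,j\le2$. The number $j$ is an isometric invariant.

\begin{lemma}\label{L:sum}
For $l=1,2$ let $H_l=A_c(H_l)$ be a function space on $K_l$ whose elements have no common zero. Then $H=H_1\oplus_\infty H_2$ is a function space on the topological sum of $K_1$ and $K_2$, and $A_c(H)=H$. Each of $(I)$--$(IV)$ holds for $H$ if and only if it holds for both summands.
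\end{lemma}

\begin{proof}
Clearly $H$ separates points, and its overlap set is the union of those of the summands. Since $H^*=H_1^*\oplus_1H_2^*$, we have $M_{(\varphi_1,\varphi_2)}(H)=M_{\varphi_1}(H_1)+M_{\varphi_2}(H_2)$. Let $X_l\subset X$ be the unit ball of $H_l^*$. All the assertions follow once we show that a positive measure $\nu$ on $X_1$ is maximal in $X_1$ if and only if it is maximal in $X$.

The `if' part is clear. Let $\nu$ be maximal in $X_1$, let $\nu'\succ\nu$ be maximal in $X$, and let $P:X\to X_1$ be the natural projection. Then $P(\nu')\succ\nu$, so $P(\nu')=\nu$. Hence $\nu'(X_2)\le\nu(\{0\})=0$. As $\nu'$ is carried by $X_1\cup X_2$, we get $\nu'=P(\nu')=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}$(e)$]
Seven types are provided by known examples. All of them satisfy the hypotheses of Lemma~\ref{L:sum}.
\begin{center}
\begin{tabular}{cl}
$(4,2)$ & $\ef$, on a singleton\\
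$(0,2)$ & $\{f\in C(\{0,1\},\ef):f(1)=-f(0)\}$\\
$(1,2)$ & \cite[Example 6.15]{KS}\\
$(2,2)$ & \cite[Example 6.14]{KS}\\
$(1,0)$ & the continuous affine functions on a square\\
$(2,0)$ & \cite[Proposition 6.5]{KS} with $\alpha=\beta$\\
$(3,1)$ & \cite[Propositions 6.5, 6.10 and 6.12]{KS}
\end{tabular}
\end{center}
In the examples of types $(1,0)$ and $(2,0)$, the mapping $\theta$ is one-to-one and $(III)$ fails, which is why $(V)$ fails.

For $i\le2$, the example of type $(i,2)$ is isometric to a space of type $(4,2)$ containing constants, namely $\ef$ or Stacey's space \cite[Propositions 5.4 and 6.13]{KS}. Form its sum with the example of type $(3,1)$. By Lemma~\ref{L:sum}, this sum satisfies exactly $i$ of $(I)$--$(IV)$, and it is isometric to a space satisfying exactly three of them. The latter has type $(3,1)$, so the sum has type $(i,1)$.

Finally, the sum of the examples of types $(0,2)$ and $(1,0)$ fails $(I)$. It is isometric to the sum of $\ef$ and the example of type $(1,0)$. That space has injective $\theta$ and fails $(III)$, so it fails $(V)$. This gives type $(0,0)$.
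\end{proof}

\section{The representation theorem without constants}\label{s:repr}

Let $L$ be compact, $\lambda\in M_1(L)$, and let $g:L\to\TT$ be any function into the unit circle. Call $(\lambda,g)$ \emph{extendable} if the restriction of $\lambda$ to the Baire sets extends to a countably additive, not necessarily Radon, measure for which $g$ is measurable. A sequence of sets can be coded by one function into a Cantor subset of $\TT$. So $(\lambda,g)$ is extendable for all $g$ exactly when the Baire measure can be extended to any countably many sets. We write $\lambda_I$ for the usual product measure on $2^I=\{0,1\}^I$, and $\cc$ for the cardinality of the continuum.

\begin{thm}\label{T:repr}
\begin{enumerate}[$(a)$]
\item Let $H$ be a real, or a self-adjoint complex, function space. Then each $M_\varphi(H)$ contains an $H$-boundary measure pseudosupported by $\Ch_HK$.
\item The following statements are equivalent.
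\begin{enumerate}[$(1)$]
\item The conclusion of $(a)$ holds for all complex function spaces.
\item If $H=A_c(H)$ is a complex simplicial $L^1$-predual, then each $\varphi\in H^*$ is represented by some measure, of arbitrary norm, pseudosupported by $\Ch_HK$.
\item Every pair $(\lambda,g)$, on every compact space, is extendable.
\item $(\lambda_\cc,g)$ is extendable for every $g:2^\cc\to\TT$.
\end{enumerate}
\item These statements fail under Martin's axiom and hold after adding $\cc^+$ random reals. Hence they are independent of ZFC, if ZFC is consistent.
\end{enumerate}
\end{thm}

\subsection{Constructing the representing measure}

The key point is that a single selection of extreme points serves all maximal measures at once. For $\psi\in X$, let $s(\psi)$ be an extreme point of the smallest closed face of $X$ containing $\psi$. Then $s(\psi)\in\ext X$. No measurability of $s$ is required. The proof of the next lemma is a version of the usual reduction to a metrizable quotient.

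\begin{lemma}\label{L:select}
If $\nu$ is a maximal measure and $u\in C(X,\ef)$, then $u\circ s=u$ outside a $\nu$-null Baire set.
\end{lemma}

\begin{proof}
Let $a$ be a real continuous affine function. The finite minima of continuous affine majorants of $a^2$ decrease to $(a^2)^*$. By Fact~\ref{F:max}$(b)$ and monotone convergence for nets \cite[Lemma 2.6]{KS}, there is a countable set $D(a)$ of such majorants with $\inf D(a)=a^2$ $\nu$-a.e.

By the Stone--Weierstrass theorem, $u$ factors through countably many real continuous affine functions. Enlarge them to a countable set $D$ such that $D(a)\subset D$ for all $a\in D$. For all $\psi$ outside a null Baire set we have
$$\inf\{b(\psi):b\in D(a)\}=a(\psi)^2\quad\text{for every }a\in D.$$
Fix such a $\psi$, and put $F=\{\xi\in X:a(\xi)=a(\psi)\text{ for all }a\in D\}$. We claim that this closed convex set is a face. Let $\xi_1,\xi_2\in X$ with $\frac12(\xi_1+\xi_2)\in F$, and let $a\in D$. For $b\in D(a)$,
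$$b(\psi)=\tfrac12(b(\xi_1)+b(\xi_2))\ge\tfrac12(a(\xi_1)^2+a(\xi_2)^2).$$
Taking the infimum over $b$ gives $\big(\frac12(a(\xi_1)+a(\xi_2))\big)^2\ge\frac12(a(\xi_1)^2+a(\xi_2)^2)$. So $a(\xi_1)=a(\xi_2)=a(\psi)$, which proves the claim. Thus $s(\psi)\in F$, and $u$ is constant on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:repr}$(a)$ and of $(3)\implies(1)$]
We may assume that $\norm\varphi=1$. Let $\nu$ be a maximal probability with barycenter $\varphi$. Choose functions $g:X\to S$ and $k:X\to\Ch_HK$ such that $s(\psi)=g(\psi)\phi(k(\psi))$.

\step1 If $(\nu,g)$ is extendable, then the required measure exists.

\smallskip
Let $\nu'$ be a complete extension witnessing this. For $h\in H$, Lemma~\ref{L:select} gives
\begin{equation}\label{e:hk}
g(\psi)\,h(k(\psi))=\psi(h)\quad\text{outside a $\nu$-null Baire set}.
\end{equation}
So $h\circ k$ is $\nu'$-measurable. By the Stone--Weierstrass theorem, $F\circ(g,k)$ is $\nu'$-measurable for each $F\in C(S\times K,\ef)$. The image of $\nu'$ under $(g,k)$ is therefore a Baire probability on $S\times K$. Let $\tau$ be its Radon extension. For $u\in C(X,\ef)$, the lemma yields
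$$\int u\circ\theta\di\tau=\int u\circ s\di\nu'=\int u\di\nu .$$
So $\tau$ lifts $\nu$, and $\mu=T\tau$ is an $H$-boundary measure in $M_\varphi(H)$. If $W\subset K$ is a Baire set missing $\Ch_HK$, then $\abs\mu(W)=\tau(S\times W)=\nu'(k^{-1}(W))=0$.

\step2 If $H$ is real or self-adjoint, then $(\nu,g)$ is extendable.

\smallskip
The open Baire sets $\{\psi:\psi(h)\ne0\}$, for real-valued $h\in H$, cover $X\setminus\{0\}$. So countably many of them cover almost all of $X$. On such a set, \eqref{e:hk} gives $g(\psi)^2=\psi(h)^2/\abs{\psi(h)}^2$ almost everywhere. Hence $g^2$ is measurable for the completed Baire measure and has a measurable square root $g_0$. Since $g=\pm g_0$ pointwise, it remains to measure the single set $\{g=g_0\}$. Every probability measure can be extended to one additional set \cite{LM}.
\end{proof}

\subsection{The measure extension principle}

We first reformulate extendability.

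\begin{lemma}\label{L:graph}
$(\lambda,g)$ is extendable if and only if some $\rho\in M_1(L\times\TT)$ with first marginal $\lambda$ is pseudosupported by the graph of $g$.
\end{lemma}

\begin{proof}
The Baire $\sigma$-algebra of $L\times\TT$ is the product of those of the factors. Given an extension, let $\rho$ be the Radon extension of its image under $t\mapsto(t,g(t))$. Given $\rho$, the assignment $\{t:(t,g(t))\in W\}\mapsto\rho(W)$, for Baire sets $W$, is well defined and is the required extension.
\end{proof}

The next construction is that of \cite[Example 6.17]{KS}, based there on an idea of Marciszewski and Plebanek. We allow an arbitrary compact space $L$, an arbitrary function $g:L\to S$, and either field. Let $K_g$ be the porcupine with $B=L\times S$, $Q=\{q_t^\pm:t\in L\}$ and $p(q_t^\pm)=(t,g(t))$. Let $H_g$ consist of all $f\in C(K_g,\ef)$ such that
$$f(t,z)=zf(t,1),\qquad f(t,g(t))=\tfrac12(f(q_t^+)+f(q_t^-))\qquad(t\in L,\ z\in S).$$
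For $v\in C(L,\ef)$, define $f_v\in H_g$ by $f_v(x)=zv(t)$, where $p(x)=(t,z)$.

\begin{lemma}\label{L:Hg}
$H_g=A_c(H_g)$ is a simplicial $L^1$-predual whose Choquet boundary is contained in $Q$. The boundary measure in $M_{(t,z)}(H_g)$ is $\frac12z\overline{g(t)}(\ep_{q_t^+}+\ep_{q_t^-})$.
\end{lemma}

\begin{proof}
Put $d_t=\chi_{\{q_t^+\}}-\chi_{\{q_t^-\}}$. The elements of $H_g$ are exactly the functions $f_v+\sum_tc_tg(t)d_t$ with $v\in C(L,\ef)$ and $(c_t)\in c_0(L)$. They separate points. The norm of such a function is $\sup_t\max_\pm\abs{v(t)\pm c_t}$. So $H_g$ is isometric to Stacey's space over $L$, which is an $L^1$-predual \cite[Proposition 6.13]{KS}.

Since $\abs{f_1}=1$, all evaluations have norm one. Hence the defining relations come from representing measures, and $A_c(H_g)=H_g$. The functional $\phi(t,z)=\frac12z\overline{g(t)}(\phi(q_t^+)+\phi(q_t^-))$ is not extreme.

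Let $p(x)=(t,z)$, and let $\mu\in M_x(H_g)$ be a boundary measure. Testing on $f_v$ with $0\le v\le1=v(t)$ shows that $\mu$ is carried by $(\{t\}\times S)\cup\{q_t^\pm\}$. The measure $\phi(\abs\mu|_{\{t\}\times S})$ is maximal, and it agrees with a multiple of $\ep_{\phi(t,1)}$ on invariant sets. So it is zero. Thus $\mu$ is carried by $\{q_t^\pm\}$, and it is determined by its values on $f_1$ and $d_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:repr}$(b)$]
We have proved $(3)\implies(1)$. The implications $(1)\implies(2)$ and $(3)\implies(4)$ are trivial.

$(2)\implies(3)$: Given $(\lambda,g)$, apply $(2)$ to $H_g$ and $\varphi(f)=\int f(t,1)\di\lambda(t)$. We obtain a representing measure $\mu$ pseudosupported by $Q$. If a Baire set $W\subset L\times\TT$ misses the graph of $g$, then the Baire set $p^{-1}(W)$ misses $Q$. So $\sigma=p(\abs\mu)$ is pseudosupported by the graph. Let $m$ be the first marginal of $\sigma$. For continuous $v\ge0$,
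$$\int v\di\lambda=\int f_v\di\mu\le\int v\di m .$$
Hence $\lambda\le m$, and Lemma~\ref{L:graph} applies to the measure with density $\frac{\mathrm d\lambda}{\mathrm dm}(t)$ with respect to $\sigma$.

$(4)\implies(3)$: Suppose first that $(\lambda_\kappa,g)$ is not extendable for some $\kappa\ge\cc$ and some $g:2^\kappa\to\TT$. For $I\subset\kappa$, let $P_I$ be the set of probabilities on $2^I\times\TT$ with first marginal $\lambda_I$.

Each $\rho\in P_I$ is determined by the conditional expectations of the functions $z^n$, $n\in\mathbb Z$, given the first coordinate. These belong to $L^1(\lambda_I)$, so they all depend only on a countable set $J\subset I$. Thus $\rho=\rho_J\otimes\lambda_{I\setminus J}$ for some $\rho_J\in P_J$.

For countable $J\subset\kappa$ and $\sigma\in P_J$, Lemma~\ref{L:graph} provides a Baire set $W_{J,\sigma}\subset2^\kappa\times\TT$ which misses the graph of $g$ and has positive $\sigma\otimes\lambda_{\kappa\setminus J}$-measure. This set depends on countably many coordinates in $\kappa$. We have $\abs{P_J}\le\cc$ and $\cc^{\aleph_0}=\cc$. So, closing off in $\omega_1$ steps, we find $I\subset\kappa$ of cardinality $\cc$ such that all the sets $W_{J,\sigma}$ with $J\subset I$ depend only on coordinates in $I$.

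Define $g':2^I\to\TT$ by $g'(y)=g(y,0)$, where $0\in2^{\kappa\setminus I}$. Each $\rho=\rho_J\otimes\lambda_{I\setminus J}\in P_I$ charges $W_{J,\rho_J}$, viewed as a subset of $2^I\times\TT$, and this set misses the graph of $g'$. By Lemma~\ref{L:graph}, this contradicts $(4)$.

Now let $(\lambda,g)$ be any pair on a compact space $L$. By the theorems of Maharam and von Neumann, for large $\kappa$ there is a mapping $\xi:2^\kappa\to L$ which is measurable for the completed product measure and carries it to $\lambda$ \cite[343C and 416W]{fremlin}. By the first part, $(\lambda_\kappa,g\circ\xi)$ is extendable. The image under $\xi$ of a complete extension shows that $(\lambda,g)$ is extendable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:repr}$(c)$]
By a theorem of Grzegorek \cite{grzegorek}, there is a set $U\subset\TT$ which is null for every atomless Borel probability, and whose cardinality is the least cardinality of a Lebesgue non-null set. Under Martin's axiom this cardinality is $\cc$, so there is an injection $g:[0,1]\to U$. If Lebesgue measure could be extended to make $g$ measurable, the image measure would be atomless and would give $U$ outer measure one. So $(3)$ fails.

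The consistency of $(4)$ is due to Carlson \cite{carlson}; see \cite[552N]{fremlin}. We include a proof of the form we need. Let $\kappa=\cc^+$ in the ground model $V$, and let $G\in2^{\kappa\times\kappa}$ be random over $V$. Then $\cc=\kappa$ in $V[G]$. Put $x_\xi=G(\xi,\cdot)\in2^\kappa$, and let $g:2^\kappa\to\TT$ belong to $V[G]$.

Using a name for $g$, choose in $V$ countable sets $J_\xi\subset\kappa$ containing $\xi$, and Borel functions $h_\xi$, such that $g(x_\xi)=h_\xi(G|_{J_\xi^2})$. By the $\Delta$-system lemma and counting, there is in $V$ an uncountable set $\Xi\subset\kappa$ with the following properties. The sets $J_\xi$, $\xi\in\Xi$, form a $\Delta$-system with root $J$ disjoint from $\Xi$. Moreover, the triples $(J_\xi,\xi,h_\xi)$ are isomorphic to one fixed triple by bijections fixing $J$ pointwise. These bijections identify $G|_{J_\xi^2\setminus J^2}$ with an element $y_\xi$ of a fixed cube $2^R$. For one Borel function $h$ and one coordinate projection $\pi:2^R\to2^J$, we then have
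$$g(x_\xi)=h(G|_{J^2},y_\xi),\qquad x_\xi|_J=\pi(y_\xi)\qquad(\xi\in\Xi).$$

In $V[G]$, let $\rho$ be the Radon extension of the image of the product measure on $2^R\times2^{\kappa\setminus J}$ under the mapping
$$(y,w)\mapsto\big((\pi(y),w),\,h(G|_{J^2},y)\big).$$
Its first marginal is $\lambda_\kappa$. Let $W$ be a Baire set with $\rho(W)>0$. There is a countable set $I\supset J$ in $V$ such that $W$ depends only on coordinates in $I$ and is coded in $V[G|_{I^2}]$. Choose in $V$ distinct $\xi_n\in\Xi$ with $J_{\xi_n}\cap I=J$.

The pairs $(y_{\xi_n},x_{\xi_n}|_{I\setminus J})$ are read from mutually disjoint sets of coordinates of $G$, all lying outside $I^2$. So they form a sequence which is random over $V[G|_{I^2}]$. Hence one of them belongs to the preimage of $W$, which has positive measure and is coded in that model. This means that $(x_{\xi_n},g(x_{\xi_n}))\in W$. Thus $\rho$ is pseudosupported by the graph of $g$, and $(4)$ follows from Lemma~\ref{L:graph}.
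\end{proof}

\section{The Dirichlet problem and the overlap set}\label{s:dir}

Let $H$ be simplicial, and let $\delta_x$ be the $H$-boundary measure in $M_x(H)$. Following \cite[Section 7]{KS}, we put
$$Df(x)=\int f\di\delta_x,\qquad\widetilde Df(x)=\int f\di\abs{\delta_x}.$$
A bounded universally measurable function $u$ is \emph{$H$-affine} if $\int u\di\mu=u(x)$ for all $x\in K$ and $\mu\in M_x(H)$. For continuous $f$, the functions $Df$ and $\widetilde Df$ are Borel, and $Df$ is $H$-affine, if $K$ is metrizable or $\theta$ is one-to-one \cite[Theorems 7.6 and 7.8]{KS}. Question 7.10 of \cite{KS} asks whether $\widetilde Df$ is always Borel, and whether $Df$ is Borel and $H$-affine in the real case. All the answers are negative, but only measurability can fail.

\begin{thm}\label{T:dir}
\begin{enumerate}[$(a)$]
\item Let $H$ be simplicial and let $f$ be a bounded Baire function. For each $x\in K$ and $\mu\in M_x(H)$, the function $Df$ is $\abs\mu$-measurable and $\int Df\di\mu=Df(x)$.
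\item If $H$ moreover satisfies $(N)$, then $Df$ and $\widetilde Df$ are universally measurable. Hence $Df$ is $H$-affine.
\item In ZFC, over either field, there are a simplicial $L^1$-predual and a continuous function $f$ such that neither $D1$ nor $\widetilde Df$ is universally measurable.
\end{enumerate}
\end{thm}

\begin{proof}
$(c)$: Take $H_g$ with $g:[0,1]\to\{-1,1\}$ not Lebesgue measurable. By Lemma~\ref{L:Hg}, $D1(t,1)=\widetilde Df_1(t,1)=g(t)$.

For $(a)$ and $(b)$ we may assume that $f$ is continuous, by dominated convergence. Let $U$ be the set of all functionals $\psi=\alpha\phi(y)/\norm{\phi(y)}$ with $\alpha\in S$ and $\phi(y)\ne0$. By Proposition~\ref{P:local} and Lemma~\ref{L:lift}, such a $\psi$ has a unique maximal representing probability $\nu_\psi$. This measure vanishes on $\hN$ and has a unique lift $\tau_\psi$. With $F_1(\beta,z)=\beta f(z)$ and $F_2(\beta,z)=f(z)$, Fact~\ref{F:hustad} gives
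\begin{equation}\label{e:D}
\alpha Df(y)=\norm{\phi(y)}\int F_1\di\tau_\psi,\qquad\widetilde Df(y)=\norm{\phi(y)}\int F_2\di\tau_\psi .
\end{equation}

\medskip\noindent{\tt Claim:} Let $\sigma\in M_1(X)$ be carried by a Borel subset of $U$. Let $\omega\succ\sigma$ be maximal with $\omega(\hN)=0$, and let $\tau$ be its lift. Then, for each $F\in C(S\times K,\ef)$, the function $\psi\mapsto\int F\di\tau_\psi$ is $\sigma$-measurable and its integral is $\int F\di\tau$.

\smallskip
For convex continuous $u$ and $\psi\in U$ we have $\int u\di\nu_\psi=u^*(\psi)$, by \cite[Corollary I.3.6]{alfsen}. Differences of such functions are dense in $C(X,\er)$. So the formula
$$\int u\di\omega'=\int\Big(\int u\di\nu_\psi\Big)\di\sigma(\psi)$$
defines $\omega'\in M_1(X)$, and it remains valid for bounded Baire functions $u$. If $u$ is convex and continuous, then $u^*$ is concave and upper semicontinuous, so
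$$\int u\di\omega'=\int u^*\di\sigma\ge\int u^*\di\omega\ge\int u\di\omega .$$
By maximality, $\omega'=\omega$.

The null $\sigma$-compact set $\hN$ lies in a null Baire set. Hence there are closed $G_\delta$-sets $C_n$ disjoint from $\hN$ such that $W=X\setminus\bigcup_nC_n$ is $\omega$-null. The mapping $\theta$ is one-to-one on each $\theta^{-1}(C_n)$. Applying Tietze's theorem for each $n$, we obtain a bounded Baire function $u$ on $X$ with $u\circ\theta=F$ outside $\theta^{-1}(W)$. For $\sigma$-almost all $\psi$ we have $\nu_\psi(W)=0$, and so $\int F\di\tau_\psi=\int u\di\nu_\psi$. Integration gives $\int u\di\omega=\int F\di\tau$, which proves the claim.

\medskip
$(a)$: We may assume that $t=\norm{\phi(x)}>0$. Write $\mathrm d\mu=w\di\abs\mu$, and let $\sigma$ be the image of $\abs\mu/t$ under $y\mapsto w(y)\phi(y)$. Its barycenter $\psi_0=\phi(x)/t$ has norm one. So $\norm{\phi(y)}=1$ for $\abs\mu$-almost all $y$, and $\sigma$ is carried by the norm-one elements of $\theta(S\times K)$. Any maximal measure dominating $\sigma$ equals $\nu_{\psi_0}$. By the claim and \eqref{e:D}, the function $w\,Df$ is $\abs\mu$-measurable and
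$$\int Df\di\mu=t\int F_1\di\tau_{\psi_0}=Df(x).$$

$(b)$: Let $m\in M_1(K)$. At most one point has $\phi(y)=0$. So, by Luzin's theorem, it suffices to consider $m$ carried by a compact set on which $\norm{\phi(\cdot)}$ is continuous and positive. Let $\sigma$ be the image of $m$ under $y\mapsto\phi(y)/\norm{\phi(y)}$. By $(N)$ the claim applies, and \eqref{e:D} shows that $Df$ and $\widetilde Df$ are $m$-measurable.
\end{proof}

\section{Final remarks}\label{s:final}

Section 8 of \cite{KS} asks for a class containing both the simplicial spaces on metrizable compacta and those with injective $\theta$, in which the classical behavior persists. Condition $(N)$ provides one. Under $(N)$ we have $(III)\iff(V)$ and $(IV)\iff(VI)$, and $Df$ is $H$-affine when $H$ is simplicial and $f$ is a bounded Baire function.

Borel measurability, however, is lost in this class. Take $H_g$ with $L=[0,\omega_1]$ and a non-Borel function $g:L\to\{-1,1\}$. All Radon measures on $L$ are discrete, and boundary measures vanish on each $\{t\}\times S$. So they vanish on $L\times S$, which contains $N$. Thus $(N)$ holds, while $D1(t,1)=g(t)$.

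Statement $(4)$ of Theorem~\ref{T:repr} implies that Lebesgue measure on $[0,1]$ can be extended to any countably many sets. We have not been able to decide the converse.

\begin{ques}
Can $(2^\cc,\lambda_\cc)$ be replaced by $[0,1]$ with Lebesgue measure in Theorem~\ref{T:repr}$(b)$?
\end{ques}

\end{document}
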